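\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,mathpazo}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\hc}{\hat c}
\allowdisplaybreaks

\begin{document}
\title{Tax Salience and Equality:\\ How Far Does the Conflict Extend?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Craig and Sher (2026) prove that making a linear income tax more salient lowers equality at the utilitarian optimum, provided that utility and the cost of work are both isoelastic. We replace both functional forms with shape restrictions and show that the resulting bound is sharp. If labor supply is log-concave and relative inequality aversion never falls by more than 2 as consumption rises, then salience lowers the entire Lorenz curve, for every distribution of abilities. The constant 2 cannot be raised for any labor supply function. If we assume only a nondecreasing marginal excess burden, the exact constant is 1. With constant inequality aversion $\rho$, salience also widens all absolute differences in well-being when $\rho\le 8.9$, and this fails for every $\rho\ge9$. The known range without distributional assumptions was $\rho\le1$. Finally, the result does not extend to optimal nonlinear taxes: it holds with two types, but fails with four, whatever the elasticity and the degree of inequality aversion.
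\end{abstract}

\section{Introduction}

People respond less to taxes that they do not fully notice \citep{CLK}. A government that obscures its taxes can therefore redistribute at lower cost, and a government that insists on transparency must give something up. \citet{CS} ask whether it gives up equality or efficiency. Their main result (their Theorem 2) is that, when a linear tax is set optimally, greater salience always lowers equality, whereas efficiency can move either way.

That result is proved for a constant labor supply elasticity and a constant degree of inequality aversion. The second assumption removes a force that works against it. Salience makes society poorer, and a poorer society may care more about inequality. If it cares enough, it will respond to transparency by choosing a more equal distribution. The statement one would like to have is that this never happens, for any concave utilitarian objective, and that the conclusion survives when the tax schedule is unrestricted. We show that both parts of this statement are false, and for linear taxes we find how much of it is true.

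Our first result concerns a general utility function $u$ and a general cost of work. Let $R(c)=-cu''(c)/u'(c)$ denote relative inequality aversion. If labor supply is log-concave in the retention rate, salience lowers the Lorenz curve as long as $R$ never falls by more than 2 (Theorem \ref{thm:main}). This covers every $u$ with nondecreasing $R$, and every $u$ with $R\le2$ however $R$ fluctuates. More generally, each labor supply function has its own threshold, which measures how quickly the marginal excess burden grows. The threshold is exact: if any larger fall in $R$ is allowed, there are economies in which transparency makes the optimum more equal (Theorem \ref{thm:sharp}).

We next turn to absolute differences in well-being. These matter because measured equality depends on the reference level of labor at which well-being is converted into consumption. Craig and Sher extend their theorem to all reference levels when $R$ is a constant $\rho\le1$, and for $\rho>1$ under a log-concavity condition on the wage distribution. We remove that condition for all $\rho\le8.9$. The underlying statement about absolute differences fails at $\rho=9$, and for large $\rho$ so does the statement about reference levels (Theorem \ref{thm:abs}).

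Last, we allow an arbitrary tax schedule, an extension that Craig and Sher raise in their conclusion. Even with their functional forms, salience can then raise equality, and it can do so arbitrarily close to full transparency (Theorem \ref{thm:nonlinear}).

\subsection{Related Literature}

The question, the model of misperception and the notion of a price of equality are due to \citet{CS}. Two steps in their proofs are the starting point for ours. They observe that equivalent consumption is affine in a fixed index of ability, and that it changes proportionately along paths of constant equality. With their functional forms, these facts already allow their theorem to be read as a Lorenz comparison. What is new here is the removal of the functional forms, the sharp thresholds and the counterexamples. Optimal taxation with inattentive taxpayers is also studied by \citet{Goldin} and \citet{FG}.

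Our condition on $R$ resembles a result in demand theory. \citet{Quah}, building on work of Milleron and of Mitjuschin and Polterovich, shows that demand for securities obeys the law of demand if relative risk aversion varies by no more than 4. As in that work, we bound an income effect by a substitution effect, although our bound is one-sided and the problem is different. We measure equality as in \citet{Kolm} and \citet{Atkinson}, and we specify the cost of work as in \citet{KKS}. The nonlinear problem is that of \citet{Mirrlees}, with finitely many types as in \citet{Stiglitz}. Comparative statics under full salience are studied by \citet{HS} for linear taxes and by \citet{Weymark} for nonlinear taxes.

\section{A model of misperception with general preferences}\label{sec:model}

Agents are indexed by $i\in[0,1]$, and $\E$ denotes the population mean. Ability $n_i$ is nondecreasing in $i$, bounded, bounded away from zero, and not almost everywhere constant. Write $\bar n=\E n$ and $k_i=n_i/\bar n$. An agent who consumes $c$ and earns $z$ has \textbf{equivalent consumption} $\hc=c-n_iv(z/n_i)$ and utility $u(\hc)$.

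The function $u$ is $C^2$ on $(0,\infty)$, with $u'>0>u''$. The cost function $v$ is $C^1$ on $[0,\infty)$, with $v(0)=v'(0)=0$ and $\sup v'>1$, and it is $C^3$ with $v''>0$ on $(0,\infty)$. The \textbf{isoelastic cost} used by Craig and Sher is the case
\[
v(\ell)=\eta\,\ell^{1+1/\ve},\qquad \eta=\frac{\ve}{1+\ve},\qquad n_i=w_i^{1+\ve},
\]
where $w_i$ is the wage and $\ve>0$ is the elasticity.

\subsection{Taxes and salience}

Income is taxed at rate $\tau$, and the revenue is returned in equal amounts. At salience $s\in(0,1]$, agents act as though the rate were $x=s\tau$. Agent $i$ therefore earns $n_i\zeta(x)$, where \textbf{labor supply} $\zeta$ solves $v'(\zeta(x))=1-x$. Surplus per unit of ability is
\[
S(x)=\zeta(x)-v(\zeta(x))=x\zeta(x)+\int_x^1\zeta(x')\,dx',\qquad S'(x)=x\zeta'(x).
\]
Let $\mu=\bar nS(x)$ be mean equivalent consumption, and let $b=\bar n\tau\zeta(x)$ be the rebate. Define the \textbf{rebate share} $\theta=b/\mu$. Then
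\begin{equation}\label{eq:c}
\hc_i=\mu k_i+b(1-k_i)=\mu q_i,\qquad q_i=(1-\theta)k_i+\theta .
\end{equation}
The government chooses among the rates $\tau\in[0,1/s)$ that keep $\hc$ bounded away from zero. The optimal rate will turn out to be below one.

\subsection{Behavioral responses}

Let $e(x)=-x\zeta'(x)/\zeta(x)$ be the elasticity of the tax base. \emph{We assume throughout that $e$ is nondecreasing.} Since $e(0)=0$ and $\zeta(x)\to0$ as $x\to1$, there is a first point $\bar x\in(0,1)$ at which $e=1$. This is the peak of the Laffer curve. On $[0,\bar x)$ define
\[
m=\frac{e}{1-e}=-\frac{dS}{d(x\zeta)},\qquad y=\frac{x\zeta}{S}=s\theta .
\]
Here $m$ is the marginal excess burden, which our assumption makes nondecreasing, and $y$ is the rebate share that agents perceive. We have
\begin{equation}\label{eq:yx}
\frac{d\log y}{d\log x}=1-e+ey=\frac{1+my}{1+m}>0 .
\end{equation}
So $y$ rises from $0$ to some $\bar y<1$, and we may treat $x$, $S$ and $m$ as functions of $y$. Two such functions summarize labor supply:
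\begin{equation}\label{eq:pchi}
p(y)=-\frac{d\log S}{d\log y}=\frac{my}{1+my},\qquad \chi(y)=\frac{d\log(my)}{d\log y}.
\end{equation}
The function $p$ increases strictly from $0$ to $1$ on $(0,\bar y)$, and $dp/d\log y=p(1-p)\chi$. Define the \textbf{threshold} of the cost function to be $\chi_*(v)=\inf_{0<y<\bar y}\chi(y)$.

\begin{lem}\label{lem:chi}
For every $v$, $1\le\chi_*(v)\le2$. If $\zeta$ is log-concave, then $\chi\ge1+(1+m)^2(1-p)>2$, and so $\chi_*(v)=2$.
\end{lem}
\textit{Proof.} By (\ref{eq:yx}) and the definition of $m$,
\begin{equation}\label{eq:chi}
\chi=1+\frac{xe'(x)}{e(x)}\cdot\frac{(1+m)^2}{1+my}.
\end{equation}
Hence $\chi\ge1$. Because $e/x=-\zeta'/\zeta$ is positive and $C^1$ near $x=0$, we have $\chi\to2$ as $x\to0$. If $\zeta$ is log-concave, then $e/x$ is nondecreasing, so $xe'/e\ge1$. Finally, $1/(1+my)=1-p$ and $y<1$. $\square$

\medskip
Isoelastic costs give $\zeta=(1-x)^\ve$, which is log-concave for every $\ve$.

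\section{Welfare and equality criteria}

Welfare is $W=\E u(\hc)$, and $\xi=u^{-1}(W)$ is its equally distributed equivalent. Craig and Sher measure efficiency by $\mu$ and equality by $E=\xi/\mu$. When $R$ is a constant $\rho$, $E$ is the Atkinson index
\[
E_\rho=\big(\E q^{1-\rho}\big)^{1/(1-\rho)},
\]
read as the geometric mean of $q$ when $\rho=1$. For other $u$, the index $E$ is not scale invariant, so our primary criterion is the Lorenz curve of $\hc$. For $0<\theta<1$, equation (\ref{eq:c}) gives
\begin{equation}\label{eq:lorenz}
L(i)=\theta i+(1-\theta)\int_0^ik_j\,dj .
\end{equation}
This has a positive derivative in $\theta$ at every $i\in(0,1)$. So does every $E_\rho$, because $\E[q^{-\rho}(1-k)]>0$ by Chebyshev's integral inequality.

The property of $u$ that matters for our results is the \textbf{largest fall in inequality aversion},
\[
\Delta(u)=\sup_{0<c\le c'}\big[R(c)-R(c')\big]\in[0,\infty].
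\]

\section{Optimal tax rates}

\begin{prop}\label{prop:opt}
At each $s$ there is a unique optimal tax rate. It satisfies $0<x<\bar x$ and $0<\theta<1$, and it is the only critical point of $W$ in this region.
\end{prop}
\textit{Proof.} Any rebate financed with $x>\bar x$ can also be financed with some $x\le\bar x$. This raises $\mu$, and by (\ref{eq:c}) it benefits everyone. On $[0,\bar x]$ we may index policies by $b$. Since $d\mu/db=-sm$ is nonincreasing, each $\hc_i$ is concave in $b$. The feasible values of $b$ thus form an interval, and $W$ is strictly concave on it, with
\[
\frac{dW}{db}=\E\big[u'(\hc)\big(1-(1+sm)k\big)\big].
\]
At $b=0$ this is positive, because $m=0$ and $u'(\hc)$ falls with $k$. When $\theta\ge1$ it is negative, because $m>0$ and $u'(\hc)$ is nondecreasing in $k$. It is also negative near $\bar x$, where $m\to\infty$. All policies with $\theta\le1$ are feasible, so the result follows. $\square$

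\medskip
Note that $\tau=\theta S/\zeta<1$ at the optimum. We write $\theta(s)$, $\mu(s)$, $\xi(s)$ and $E(s)$ for optimal values.

\section{The effect of salience on optimal equality}

We can now state the main result.

\begin{thm}\label{thm:main}
Suppose that $\Delta(u)\le\chi_*(v)$. In particular, it suffices that $\Delta(u)\le1$, or that $\zeta$ is log-concave and $\Delta(u)\le2$. Then, for every distribution of abilities,
\[
\theta'(s)<0\quad\text{for all }s\in(0,1].
\]
Hence salience strictly lowers the optimal Lorenz curve at every interior rank, and it strictly lowers every Atkinson index. If $R$ is also nonincreasing, then $E'(s)<0$.
\end{thm}

Theorem 2 of Craig and Sher is the case in which $v$ is isoelastic and $R$ is constant. We prove Theorem \ref{thm:main} by computing the response of $\theta$ exactly and then bounding the one term that can have the wrong sign.

\subsection{The rebate share as the choice variable}

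By (\ref{eq:c}), $\hc_i=\mu q_i$, where $q_i$ depends only on $\theta$ and $\mu$ depends only on $y=s\theta$. Thus $p(s\theta)$ is the price of equality in proportional terms: it is the percentage of efficiency lost when $\theta$ rises by one percent. Put $t=\log\theta$ and $r=\log s$, and define
\[
Z_i=\frac{\partial\log q_i}{\partial t}=1-\frac{k_i}{q_i}.
\]
Then $Z_i<1$, and $Z_i$ is strictly decreasing in $k_i$. Moreover,
\begin{equation}\label{eq:derivs}
\frac{\partial\log\hc_i}{\partial t}=Z_i-p,\quad
\frac{\partial\log\hc_i}{\partial r}=-p,\quad
\frac{\partial Z_i}{\partial t}=Z_i(1-Z_i),\quad
\frac{\partial p}{\partial t}=\frac{\partial p}{\partial r}=p(1-p)\chi .
\end{equation}
For any variable $X$, define the weighted mean
\[
\av X=\frac{\E[\hc\,u'(\hc)X]}{\E[\hc\,u'(\hc)]}.
\]
Since $W_t=\E[\hc u'(\hc)(Z-p)]$, the first order condition is
\begin{equation}\label{eq:foc}
\av Z=p .
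\end{equation}

\subsection{Substitution and income effects}

Let $\sigma=-d\log\theta(s)/d\log s$, and write $R$ for $R(\hc_i)$.

\begin{lem}\label{lem:sigma}
The optimal rebate share is continuously differentiable in $s$, and
\begin{equation}\label{eq:sigma}
\sigma=\frac{p\,\big[(1-p)\chi-\av{R(Z-p)}\big]}{p(1-p)(\chi-1)+\av{R(Z-p)^2}} .
\end{equation}
The denominator is positive. With $J=\E[\hc u'(\hc)]/(\xi u'(\xi))$, we also have
\begin{equation}\label{eq:mux}
\frac{d\log\mu}{d\log s}=-p(1-\sigma),\qquad
\frac{d\log\xi}{d\log s}=-pJ,\qquad
\frac{d\log E}{d\log s}=p(1-\sigma-J).
\end{equation}
\end{lem}
\textit{Proof.} The elasticity of $cu'(c)$ is $1-R$. By (\ref{eq:foc}), $\av{(Z-p)^2}+\av{Z(1-Z)}=p(1-p)$. Differentiating $W_t$ with the help of (\ref{eq:derivs}), we obtain at the optimum
\begin{align*}
\frac{W_{tt}}{\E[\hc u']}&=\av{(1-R)(Z-p)^2}+\av{Z(1-Z)}-p(1-p)\chi\\
&=-\av{R(Z-p)^2}-p(1-p)(\chi-1),\\
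\frac{W_{tr}}{\E[\hc u']}&=-p\av{(1-R)(Z-p)}-p(1-p)\chi=p\av{R(Z-p)}-p(1-p)\chi .
\end{align*}
We have $W_{tt}<0$, because $R>0$, $\chi\ge1$ and $Z$ is not constant. The implicit function theorem and Proposition \ref{prop:opt} give $\sigma=W_{tr}/W_{tt}$. For (\ref{eq:mux}), use $d\log y/d\log s=1-\sigma$ and apply the envelope theorem to $W_r=-p\,\E[\hc u']$. $\square$

\medskip
The first term in the numerator of (\ref{eq:sigma}) is a substitution effect, arising because salience raises $p$. The second is an income effect. At a fixed $\theta$, salience scales down everyone's consumption, and this shifts welfare weights toward those with high $R$. The income effect vanishes when $R$ is constant.\footnote{We compensate proportionately, whereas Craig and Sher shift the frontier vertically. The two decompositions therefore differ.}

\subsection{Bounding the income effect}

\begin{lem}\label{lem:income}
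Let $M=\av{(Z-p)_+}$. At the optimum, $0<M<1-p$ and $\av{R(Z-p)}\le M\Delta(u)$.
\end{lem}
\textit{Proof.} The bounds on $M$ hold because $Z$ is nonconstant, has weighted mean $p$, and is less than one. By (\ref{eq:foc}), $M$ also equals $\av{(p-Z)_+}$. Therefore $\av{R(Z-p)}=M(R^+-R^-)$, where $R^+$ is an average of $R$ over agents with $Z>p$ and $R^-$ is an average over agents with $Z<p$. Since $\theta<1$, every agent in the first group has lower $\hc$ than every agent in the second. Hence $R^+-R^-\le\Delta(u)$. $\square$

\subsection{Completing the argument}

If $\Delta(u)\le\chi_*(v)$, Lemma \ref{lem:income} gives $\av{R(Z-p)}\le M\chi<(1-p)\chi$. So $\sigma>0$ by Lemma \ref{lem:sigma}. The statements about the Lorenz curve and the Atkinson indices follow from (\ref{eq:lorenz}) and the sentences after it.

For the last statement, define $\varphi$ by $\varphi(u(c))=cu'(c)$, so that $\varphi'(u(c))=1-R(c)$. If $R$ is nonincreasing, $\varphi$ is convex, and Jensen's inequality gives $J=\E\varphi(u(\hc))/\varphi(W)\ge1$. Then $E'(s)<0$ by (\ref{eq:mux}). This proves Theorem \ref{thm:main}. $\square$

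\begin{rem}\upshape
A weak form of the conclusion holds for any positive social objective $\Xi$ that is homogeneous of degree one in $\hc$, such as the maximin or Gini objective, maximized over $0\le\theta\le\min\{1,\bar y/s\}$. We have $\log\Xi(\hc)=\log\Xi(q)+\log\mu$. The loss in $\log\mu$ from raising the share from $\theta_0$ to $\theta_1$ is $\int_{\theta_0}^{\theta_1}p(s\theta)\,d\theta/\theta$, which is strictly increasing in $s$. By the usual revealed preference argument \citep{Topkis}, every selection of optimal shares is nonincreasing in $s$.
\end{rem}

\subsection{The threshold cannot be raised}

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Fix any $v$ and any $\kappa>\chi_*(v)$. There is a $u$ with $R$ nonincreasing and $0<R<\kappa$, a distribution of abilities, and an $s<1$, such that $\theta'(s)>0$ and $E'(s)>0$.
\item[(ii)] Fix any $u$ with $\Delta(u)>1$. There is a $v$, a distribution of abilities, and an $s<1$, such that $\theta'(s)>0$.
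\end{enumerate}
In both cases $n_i$ can be taken to be smooth and strictly increasing.
\end{thm}

The proof is in Appendix \ref{app:sharp}. It uses economies in which a small group earns almost all income. Most agents then have $Z$ close to one, and the bounds in Lemma \ref{lem:income} are nearly attained. Combining the two theorems gives the following.

\begin{cor}
With isoelastic costs of any elasticity, Theorem \ref{thm:main} is false if 2 is replaced by a larger number. Moreover, a given $u$ yields $\theta'(s)<0$ in every economy of Section \ref{sec:model} if and only if $\Delta(u)\le1$.
\end{cor}

\section{Absolute differences and the reference level of labor}

For the rest of the paper, $R$ is a constant $\rho>0$. By (\ref{eq:c}),
\[
\hc_j-\hc_i=A\,(k_j-k_i),\qquad A=\mu(1-\theta).
\]
Salience raises $1-\theta$, but it may lower $\mu$, so the sign of $A'(s)$ is a further question.

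Craig and Sher show (their Appendix B) that measuring equivalent consumption at a positive reference level of labor adds a constant $\hat v\ge0$ to both $\xi$ and $\mu$. Equality becomes $E^{\hat v}=(\xi+\hat v)/(\mu+\hat v)$. They prove that $A'(s)>0$, and deduce that $E^{\hat v}$ falls with $s$, if either $\rho\le1$ or the distribution function of log wages is log-concave (their Proposition B.3).

\begin{thm}\label{thm:abs}
\begin{enumerate}
\item[(i)] Suppose that $\zeta$ is log-concave and $\rho\le8.9$. Then, for every distribution of abilities, every $s$ and every $\hat v\ge0$, we have $A'(s)>0$ and $dE^{\hat v}/ds<0$.
\item[(ii)] For every $\rho\ge9$, there is an economy with isoelastic costs in which $A'(s)<0$ at some $s$.
\item[(iii)] For every $v$ and all sufficiently large $\rho$, there is a distribution of abilities, an $s$ and a $\hat v>0$ such that $dE^{\hat v}/ds>0$.
\end{enumerate}
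\end{thm}

\noindent\textit{Proof Sketch.} By (\ref{eq:sigma}), $A$ rises if $\rho$ times the weighted variance of $Z$ is not too large. That variance is restricted by $Z<1$ and by $\E q=1$. In the worst case, the comparison is close to the inequality $(\rho-1)N(1-N)<2$ for $N\in(0,1)$, which first fails at $\rho=9$. Appendix \ref{app:abs} gives the full proof.

\section{Nonlinear taxes}\label{sec:nonlinear}

We now keep both isoelastic forms, but let the government choose any schedule $T$. An agent maximizes income less its cost and less $sT(z)$. When $T$ is affine, this is the behavior assumed above.

There are types $j=1,\dots,I$, with masses $\pi_j>0$ and abilities $n_1<\dots<n_I$. The surplus of type $j$ is
\[
G_j(z)=z-\eta\beta_jz^{1+1/\ve},\qquad \beta_j=n_j^{-1/\ve},
\]
which has maximum $G_j^*=n_j/(1+\ve)$ at $z=n_j$. The government chooses pairs $(z_j,T_j)$ to maximize $\sum_j\pi_ju(\hc_j)$, where $\hc_j=G_j(z_j)-T_j>0$, subject to
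\begin{equation}\label{eq:ic}
\sum_j\pi_jT_j=0,\qquad G_j(z_j)-sT_j\ge G_j(z_l)-sT_l\quad\text{for all }j,l .
\end{equation}
As before, $E(s)=\xi/\mu$ at the optimum.

\begin{thm}\label{thm:nonlinear}
Fix any $\rho>0$ and $\ve>0$.
\begin{enumerate}
\item[(i)] With two types, there is an $s_0\in(0,1)$ such that $E(s)=1$ for $s\le s_0$ and $E$ is strictly decreasing on $[s_0,1]$.
\item[(ii)] There are economies with four types in which the optimum is unique and $E$ is strictly increasing on an interval of salience levels. The interval can be placed arbitrarily close to $s=1$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:nonlinear}, which also shows that part (ii) does not depend on atoms in the ability distribution.

The counterexample works as follows. A small amount of misperception lets the government take a great deal from a very productive top type. As salience falls, it does so until that type's welfare weight equals the population average. Near that point, a further transfer from the top has almost no direct effect on welfare. But it enriches the other types and narrows the differences in their welfare weights, so the government distorts their labor less. Efficiency then rises proportionately more than welfare, and equality falls. In this example the top type ends up worse off than the type just below it, which Proposition \ref{prop:opt} rules out for an optimal linear tax.

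\section{Conclusion}

With a linear tax, the conflict between transparency and equality does not depend on isoelastic preferences. It holds in the Lorenz sense whenever inequality aversion falls by no more than a threshold set by labor supply, and under log-concavity that threshold is exactly 2. With a larger fall, or with unrestricted taxes, the conflict can be reversed.

Several questions remain open. We have placed the critical value of $\rho$ for absolute differences between 8.9 and 9, but we have not located the critical value for $E^{\hat v}$. For the index $\xi/\mu$, as opposed to the Lorenz curve, Theorem \ref{thm:main} covers only nonincreasing $R$. Our nonlinear counterexample is a limiting construction. It does not settle the sign in calibrated economies, or in economies where well-being rises with ability at the optimum. Finally, we have kept quasilinear preferences, a common salience level and a common shape for labor supply, since these deliver the representation (\ref{eq:c}).

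\appendix
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\numberwithin{rem}{section}

\section*{Appendix}
\section{Mathematical proofs}

\subsection{Preliminaries}

Our linear counterexamples start from an allocation and then find an economy in which it is optimal.

\begin{lem}\label{lem:realize}
Fix $u$, $v$, a distribution of $k$, a share $\theta\in(0,1)$ and a mean $\mu>0$. Compute $\av Z$ for the profile $\hc=\mu q$. There is a unique $y$ with $p(y)=\av Z$. If $y<\theta$, the profile is optimal at $s=y/\theta$ in the economy with $\bar n=\mu/S(x(y))$.
\end{lem}
\textit{Proof.} We have $\av Z<1$. Also $\av Z>0$, because it has the sign of $\E[u'(\hc)(1-k)]$. So $y$ exists and is unique. The stated economy produces the profile, and (\ref{eq:foc}) holds. Now apply Proposition \ref{prop:opt}. $\square$

\medskip
Holding $\theta$ and $\mu$ fixed, all the quantities in Lemmas \ref{lem:sigma} and \ref{lem:realize} are weakly continuous in the distribution of $k$, as long as its support stays in a compact subset of $(0,\infty)$. Any strict inequality obtained with finitely many types therefore persists for a nearby smooth and strictly increasing $k_i$ with mean one.

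\subsection{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

Fix $c<c'$. Let $p_0=1-u'(c')/u'(c)$, and let $\chi_0$ be the value of $\chi$ at the point $y_0$ where $p=p_0$. For small $\pi>0$, give mass $1-\pi$ to $k_L=\pi$ and mass $\pi$ to $k_H=(1-\pi+\pi^2)/\pi$. Set
\[
\mu=c+\pi(c'-c),\qquad 1-\theta=\frac{1-c/\mu}{1-\pi}.
\]
Then $\E k=1$, $\hc_L=c$ and $\hc_H=c'$. Let $P_H$ be the weight of the high type in $\av\cdot$. As $\pi\to0$,
\[
\theta\to1,\qquad Z_L\to1,\qquad \pi Z_H\to-\frac{c}{c'},\qquad \frac{P_H}{\pi}\to\frac{c'}{c}(1-p_0).
\]
It follows that $\av Z\to p_0$. Since $y_0<1$, Lemma \ref{lem:realize} applies for small $\pi$. It also follows that
\[
\av{R(Z-p)}\to(1-p_0)\big[R(c)-R(c')\big],\qquad
\pi\av{R(Z-p)^2}\to\frac c{c'}(1-p_0)R(c').
\]
By (\ref{eq:sigma}),
\begin{equation}\label{eq:limit}
\frac\sigma\pi\to-\frac{c'}{c}\cdot\frac{p_0\,[R(c)-R(c')-\chi_0]}{R(c')}.
\end{equation}

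\noindent\textit{Part (i).} Choose $y_0$ with $\chi_0=\chi(y_0)<\kappa$, and put $p_0=p(y_0)$. Take $R_0\in(\chi_0,\kappa)$, and take $R_1>0$ small enough that
\[
p_0(R_0-R_1-\chi_0)>R_0R_1 .
\]
Choose $Q>1$ and a smooth nonincreasing function $R$ that equals $R_0$ on $(0,1]$, equals $R_1$ on $[Q,\infty)$, and has $\int_1^QR(c)\,dc/c=-\log(1-p_0)$. This can be done by stretching a fixed function of $\log c$. Let $u$ have inequality aversion $R$ and $u'(1)=1$, so that $u'(Q)=1-p_0$.

With $c=1$ and $c'=Q$, the limit (\ref{eq:limit}) is less than $-QR_0$. So $\theta'(s)>0$ for small $\pi$. To sign $E'(s)$, recall the function $\varphi$ from the proof of Theorem \ref{thm:main}. Since $1-R_0\le\varphi'\le1$,
\[
\E\varphi(u(\hc))-\varphi(W)\le\pi R_0\big(u(Q)-u(1)\big)\le\pi R_0(Q-1).
\]
Also $\varphi(W)\to1$, so $\limsup\,(J-1)/\pi\le R_0(Q-1)$. Thus $1-\sigma-J>0$ for small $\pi$, and $E'(s)>0$ by (\ref{eq:mux}).

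\medskip
\noindent\textit{Part (ii).} Choose $c<c'$ with $R(c)-R(c')>1$. This determines $p_0$. Let $e_1$ be a smooth nondecreasing function on $(-\infty,1)$ that equals $x/(1-x)$ outside $(1/4,3/4)$ and has $e_1(1/2)=1$ and $e_1'(1/2)=0$. For $\gamma\in(0,1)$, put
\[
\zeta(x)=\exp\Big(-\gamma\int_0^xe_1(x')\,\frac{dx'}{x'}\Big).
\]
This is the labor supply generated by $v'=1-\zeta^{-1}$. That cost function satisfies our assumptions, with $e=\gamma e_1$. At $x=1/2$ we have $\chi=1$ by (\ref{eq:chi}), $m=\gamma/(1-\gamma)$, and $1/2<y<1$. So $p$ at $x=1/2$ takes every value in $(0,1)$ as $\gamma$ varies. Choose $\gamma$ so that it equals $p_0$. Then $\chi_0=1$, and the limit (\ref{eq:limit}) is negative. $\square$

\subsection{Proof of Theorem \ref{thm:abs}}\label{app:abs}

Define
\[
a=\frac{1-\theta}{\theta},\qquad N=ap,\qquad K=(1-p)\chi,\qquad V=\av{(Z-p)^2}.
\]
The weights in $\av\cdot$ are now proportional to $q^{1-\rho}$, and $J=1$. Lemma \ref{lem:sigma} gives
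\begin{equation}\label{eq:crra}
\begin{gathered}
\sigma=\frac{pK}{p(K-1+p)+\rho V},\\
\frac{d\log A}{d\log s}=\frac{\sigma(1+N)-N}{a},\qquad
\frac{d(\mu-\xi)}{d\log s}=p\mu\,\big(\sigma-(1-E)\big).
\end{gathered}
\end{equation}
Substituting the first equation into the second shows that
\begin{equation}\label{eq:test}
A'(s)\ \text{ has the sign of }\ K+N(1-p)-\rho aV .
\end{equation}

\subsubsection{Three bounds}

\textit{First, if $\zeta$ is log-concave,}
\begin{equation}\label{eq:b1}
K+N(1-p)\ge(1+N)(2+N-p).
\end{equation}
Indeed, $y\le\theta$ implies $(1+m)(1-p)=1-p+p/y\ge1+N$. Lemma \ref{lem:chi} then gives $K\ge1-p+(1+N)^2$.

\medskip
\noindent\textit{Second, if $\zeta$ is log-concave,}
\begin{equation}\label{eq:b2}
N^2\le p<1.
\end{equation}
To see this, let $\alpha=y/(1-y)=x\zeta/\int_x^1\zeta$. Log-concavity gives $\zeta(x')\le\zeta(x)\exp(-(x'-x)e/x)$ for $x'\ge x$. Integrating, we get $\alpha\ge e$. So $p=e\alpha/(1+\alpha-e)\le\alpha^2$. Since $y\le\theta$, we have $\alpha\le1/a$, and therefore $N^2=a^2p^2\le p$.

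\medskip
\noindent\textit{Third,}
\begin{equation}\label{eq:b3}
\rho aV\le\rho N(1-p)+p\,\omega,\qquad\text{where }\ \omega=\frac{\rho a}{(1+a)^\rho-1}.
\end{equation}
Let $Y=aZ=1/q-1$. Then $-1<Y<a$ and $\av Y=N$. Moreover $\av{Y(1+Y)^{-\rho}}$ is proportional to $\E[1-q]=0$. The function $f(Y)=1-(1+Y)^{-\rho}$ is concave with $f(0)=0$, so $Yf(Y)\ge Y^2f(a)/a$ for $-1<Y\le a$. Taking weighted means gives $\av{Y^2}\le aN/f(a)$. Hence
\[
\rho aV=\frac{\rho(\av{Y^2}-N^2)}{a}\le\frac{\rho N}{f(a)}-\rho Np,
\]
which rearranges to (\ref{eq:b3}).

\subsubsection{Part (i)}

We first show that (\ref{eq:test}) is positive. Suppose that $\rho\le1$. Then $(1+a)^\rho-1\ge\rho\log(1+a)\ge\rho a/(1+a)$, so $\omega\le1+a$. The right side of (\ref{eq:b3}) is thus at most $2N+p$. This is less than $(1+N)^2$, and hence less than the right side of (\ref{eq:b1}).

Now suppose that $\rho\ge1$. By convexity of $(1+a)^\rho$ in each variable, $\omega$ is nonincreasing in $a$ and in $\rho$, and $\omega\le1$. For a constant $\bar\omega\in[\omega,1]$, consider the affine function
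\[
F(p')=(1+N)(2+N-p')-\rho N(1-p')-\bar\omega p' .
\]
By (\ref{eq:b1}) and (\ref{eq:b3}), it suffices to show that $F(p)>0$. Since $F(1)=(1+N)^2-\bar\omega>0$, we need only find one $p'\le p$ with $F(p')>0$. By (\ref{eq:b2}), $0<N<1$, and one candidate is $p'=N^2$, where
\[
F(N^2)=(1+N)\big[2-(\rho-1)N(1-N)\big]-\bar\omega N^2 .
\]
Note that $N(1-N)\le1/4$ and $1+N>2N^2$. There are three cases.
\begin{enumerate}
\item If $\rho\le7$, take $\bar\omega=1$. Then $F(N^2)\ge(1+N)/2-N^2>0$.
\item If $7\le\rho\le8.9$ and $a\ge5/4$, then $\omega\le8.75/(2.25^7-1)<1/20$. Take $\bar\omega=1/20$. Then $F(N^2)\ge(1+N)/40-N^2/20>0$.
\item If $7\le\rho\le8.9$ and $a\le5/4$, then $p\ge4N/5$. Take $\bar\omega=1$. Using $\rho\le9$, we get $F(4N/5)\ge2-7.6N+7.4N^2$, which is positive because $7.6^2<8\times7.4$.
\end{enumerate}
So $A'(s)>0$, or equivalently $\sigma>N/(1+N)$.

By the power mean inequality, $1+N=\av{1/q}=\E q^{-\rho}/\E q^{1-\rho}\ge E^{-\rho}/E^{1-\rho}=1/E$. Therefore $\sigma>1-E$, and (\ref{eq:crra}) shows that $\mu-\xi$ has a positive derivative. Since $\xi'(s)<0$, the quantity $1/E^{\hat v}=1+(\mu-\xi)/(\xi+\hat v)$ has a positive derivative too.

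\subsubsection{Part (ii)}

With isoelastic costs, $e=\eta y/(1-y)$ and $\bar y=1/(1+\eta)>1/2$. Hence
\[
p=\frac{\eta y^2}{(1-y)(1-\eta y)},\qquad K=\frac{d\log p}{d\log y}=\frac1{1-y}+\frac1{1-\eta y}.
\]
At $\eta=1$ and $y=1/3$, these formulas give $p=1/4$ and $K=3$. Take $\theta=1/3$, so that $a=2$, $N=1/2$ and $K+N(1-p)=27/8$.

Put mass $\pi$ at $k_L=0$ and the rest at $k_H=1/(1-\pi)$. Then $\av Z$ is continuous in $\pi$ and equals zero at $\pi=0$. It tends to one as $\pi\to1$, because $1-\av Z=q_H^{-\rho}/\E q^{1-\rho}$. Let $\pi_0$ be the smallest $\pi$ with $\av Z=1/4$. There $Z_L=1$ and $Z_H<0$, so $V=\frac34(\frac14-Z_H)>\frac3{16}$. For $\rho\ge9$ this gives $\rho aV>27/8$.

Now take $\pi$ slightly below $\pi_0$. Then make $k_L$ slightly positive, keeping $\E k=1$, and take $\ve$ large. The solution of $p(y)=\av Z$ lies slightly below $1/3$, so Lemma \ref{lem:realize} applies. By continuity, (\ref{eq:test}) is negative.

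\subsubsection{Part (iii)}

Fix $\theta\in(0,1)$ and $0<y<\min\{\theta,\bar y\}$, and let $p=p(y)$. As $k$ goes from $0$ to $1$, $Z$ falls from $1$ to $0$. So we can choose $0<k_1<k_2<1$ with $Z_1>p>Z_2$. Let $k_3=2$. For $C>0$, choose masses that sum to one and satisfy
\[
\pi_1=C\pi_2(q_1/q_2)^{\rho-1},\qquad \pi_3=\pi_1(1-k_1)+\pi_2(1-k_2).
\]
Then $\E k=1$. As $\rho\to\infty$, $\pi_2$ has a positive limit and the weights in $\av\cdot$ tend to $(C,1,0)/(1+C)$, uniformly for $C$ in compact subsets of $(0,\infty)$. By the intermediate value theorem, for large $\rho$ we can choose $C$ in a fixed compact set so that $\av Z=p$. Lemma \ref{lem:realize} then applies.

Along this family $V$ stays bounded away from zero, so $\sigma\to0$ by (\ref{eq:crra}). On the other hand, $E\le\pi_2^{1/(1-\rho)}q_2\to q_2<1$. Thus $\mu'-\xi'<0$ for large $\rho$. The derivative of $E^{\hat v}$ has the sign of $\xi'\mu-\mu'\xi+\hat v(\xi'-\mu')$, which is positive for large $\hat v$. $\square$

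\subsection{Proof of Theorem \ref{thm:nonlinear}}\label{app:nonlinear}

\subsubsection{A sufficient condition for optimality}

The nonlinear problem is not obviously concave, so we verify optimality directly. Let $\lambda=1/s$. Given an allocation, define
\begin{gather*}
g_j=\frac{u'(\hc_j)}{\sum_l\pi_lu'(\hc_l)},\qquad
\Gamma_j=\sum_{l\le j}\pi_l(g_l-1),\qquad
B_j=\pi_j\big[\lambda-(\lambda-1)g_j\big],\\
D_j=G_{j+1}(z_{j+1})-G_{j+1}(z_j),\qquad \psi_j=1-\beta_{j+1}/\beta_j>0 .
\end{gather*}
Note that $\Gamma_0=\Gamma_I=0$, and terms multiplied by these are omitted below. Define also
\begin{align*}
H_j(z)&=(\pi_jg_j+\lambda\Gamma_{j-1})G_j(z)-\lambda\Gamma_jG_{j+1}(z)\\
&=B_jz-(B_j+\lambda\Gamma_j\psi_j)\,\eta\beta_jz^{1+1/\ve}.
\end{align*}

\begin{lem}\label{lem:verify}
Suppose that a balanced allocation has $0<z_1<\dots<z_I$, $\hc_j>0$, $T_{j+1}-T_j=\lambda D_j$, $\Gamma_j\ge0$, $B_j>0$ and $H_j'(z_j)=0$. Then it satisfies (\ref{eq:ic}). It is the unique optimum among all balanced allocations that satisfy the adjacent downward incentive constraints. Along any smooth family of such allocations,
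\begin{equation}\label{eq:env}
\sum_j\pi_jg_j\,d\hc_j=\sum_{j<I}\Gamma_jD_j\,d\lambda .
\end{equation}
\end{lem}
\textit{Proof.} The surplus $G_j(z)$ has strictly increasing differences in $(j,z)$. So increasing incomes and binding adjacent downward constraints imply that all other constraints between distinct types hold strictly.

Consider any balanced allocation $(\tilde z,\tilde T)$ that satisfies the adjacent downward constraints, and let $\tilde c$ be its equivalent consumption. Summation by parts gives
\begin{equation}\label{eq:lagr}
\sum_j\pi_jg_j\tilde c_j=\sum_j\pi_jg_jG_j(\tilde z_j)+\sum_{j<I}\Gamma_j(\tilde T_{j+1}-\tilde T_j)\le\sum_jH_j(\tilde z_j),
\end{equation}
with equality when those constraints bind. Each $H_j$ is strictly concave and is maximized at $z_j$. Hence $\sum_j\pi_jg_j(\tilde c_j-\hc_j)\le0$. Strict concavity of $u$ gives optimality and uniqueness. For (\ref{eq:env}), differentiate the equality case of (\ref{eq:lagr}) with $g$ held fixed, and use $H_j'(z_j)=0$. $\square$

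\medskip
Let $x_j=G_j'(z_j)$. The conditions $H_j'(z_j)=0$ say that $z_I=n_I$ and that, for $j<I$,
\begin{equation}\label{eq:wedge}
x_j=\frac{\lambda\Gamma_j\psi_j}{B_j+\lambda\Gamma_j\psi_j},\qquad z_j=n_j(1-x_j)^\ve .
\end{equation}

\subsubsection{Two types}

Let $s_0=(G_2^*-G_2(n_1))/(G_2^*-G_1^*)$, which lies in $(0,1)$. For $s\le s_0$, the allocation with $z_j=n_j$ and $\hc_1=\hc_2$ satisfies (\ref{eq:ic}). It is first best, so $E=1$.

For $s>s_0$, consider allocations with $z_2=n_2$, $z_1\in[0,n_1]$ and $T_2-T_1=\lambda D_1$. These have
\[
\hc_1=G_1(z_1)+\pi_2\lambda D_1>0,\qquad \hc_2=G_2^*-\pi_1\lambda D_1,\qquad D_1>0.
\]
The difference $\hc_2-\hc_1$ is nonpositive at $z_1=0$ and positive at $z_1=n_1$. The condition $H_1'(z_1)=0$ is
\begin{equation}\label{eq:two}
s\,\frac{G_1'(z_1)}{G_2'(z_1)}=\pi_2\big[1-(\hc_1/\hc_2)^\rho\big].
\end{equation}
The left side exceeds the right at the last zero of $\hc_2-\hc_1$, and falls short of it at $n_1$. So there is a solution with $\hc_2>\hc_1$. At that solution $\Gamma_1>0$ and $g_2<1$, so $B_2>0$. Also $\pi_1g_1G_1'=\lambda\Gamma_1G_2'$ and $0<G_1'<G_2'$, so $B_1=\pi_1g_1-\lambda\Gamma_1>0$. By Lemma \ref{lem:verify}, the solution is the optimum.

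Now raise $s$, and suppose that $\hc_1/\hc_2$ does not fall. Since $G_1'/G_2'$ is strictly decreasing, (\ref{eq:two}) implies that $z_1$ rises. Then $\lambda D_1$ falls, so $\hc_2$ rises, and therefore $\hc_1$ rises as well. But the new allocation also satisfies the downward constraint at the old salience level, which contradicts Lemma \ref{lem:verify}. Hence $\hc_1/\hc_2$ falls strictly, and so does $E$.

\subsubsection{Four types}

Fix $n_1<n_2<n_3$ and, for now, the masses. We will let $n_4\to\infty$. Put
\[
\delta=1/G_4^*,\qquad \lambda=1+\delta h,\qquad \hc_j=\pi_4/\delta+d_j .
\]
Then $g_j$ is proportional to $(\pi_4+\delta d_j)^{-\rho}$. Let $z_1,z_2,z_3$ be given by (\ref{eq:wedge}), and let $z_4=n_4$. The binding constraints and the budget become
\begin{equation}\label{eq:system}
\begin{gathered}
d_{j+1}-d_j=G_{j+1}(z_j)-G_j(z_j)-h\,\delta D_j\qquad(j=1,2,3),\\
\bar d:=\sum_{j\le4}\pi_jd_j=\sum_{j\le3}\pi_jG_j(z_j),
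\end{gathered}
\end{equation}
where $\delta D_3=1-\delta G_4(z_3)$. Treat $\delta$ and $\beta_4$ as independent parameters. Both tend to zero with $1/n_4$, and the system is smooth in $(d,h,\delta,\beta_4)$ near $\delta=\beta_4=0$.

\medskip
\noindent\textit{Step 1: the limit.} At $\delta=0$ we have $g_j=1$ and $z_j=n_j$, so (\ref{eq:system}) is an invertible linear system in $d$. The differences $d_2-d_1$ and $d_3-d_2$ are positive and do not depend on $h$ or the masses. The difference $d_4-d_3$ is a positive constant minus $h$, and $\bar d$ does not depend on $h$. Hence $\partial_hd_j=\pi_4$ for $j\le3$.

Write $\Gamma_j=\delta\gamma_j$, where $\gamma_j$ is smooth, and let $\Pi_j=\pi_1+\dots+\pi_j$. At $\delta=0$,
\[
\gamma_j=\frac\rho{\pi_4}\sum_{l\le j}\pi_l(\bar d-d_l),\qquad \partial_h\gamma_j=-\rho\,\Pi_j\qquad(j\le3).
\]
In particular, $\gamma_3=\rho(d_4-\bar d)$ is positive at $h=0$ and vanishes at some $h_0>0$. At $h_0$, $\bar d$ is the mass-weighted mean of $d_1<d_2<d_3$, so $\gamma_1,\gamma_2>0$.

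\medskip
\noindent\textit{Step 2: optimality.} By the implicit function theorem, (\ref{eq:system}) has a smooth solution near $(h,\delta,\beta_4)=(h_0,0,0)$, and $\gamma_3$ vanishes at a point $h^*(\delta,\beta_4)$ close to $h_0$. For large $n_4$, and for $h$ in an interval with right endpoint $h^*$, all hypotheses of Lemma \ref{lem:verify} hold. The solution is therefore the unique optimum on that interval.

\medskip
\noindent\textit{Step 3: the derivative at $h^*$.} Here $\Gamma_3=x_3=0$. In what follows, $\gamma_j$ and $D_j$ on the right sides denote limiting values as $n_4\to\infty$. By (\ref{eq:wedge}), for $j=1,2$,
\[
x_j=\delta\,\frac{\gamma_j\psi_j}{\pi_j}+o(\delta),\qquad
\partial_hz_j=\delta\,\frac{\rho\ve n_j\psi_j\Pi_j}{\pi_j}+o(\delta).
\]
Since $\mu=\sum_j\pi_jG_j(z_j)$,
\[
\partial_h\mu=\sum_{j\le2}\pi_jx_j\,\partial_hz_j=\delta^2\sum_{j\le2}\gamma_j\,\frac{\rho\ve n_j\psi_j^2\Pi_j}{\pi_j}+o(\delta^2).
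\]
Next, $\partial_h\log\xi=\sum_j\pi_jg_j\partial_h\hc_j\big/\sum_j\pi_jg_j\hc_j$. By (\ref{eq:env}), the numerator is $\delta^2\sum_{j\le2}\gamma_jD_j+o(\delta^2)$. The denominator is $\mu(1+o(1))$. Therefore
\begin{equation}\label{eq:final}
\frac{\mu}{\delta^2}\,\partial_h\log E\ \longrightarrow\ \sum_{j\le2}\gamma_j\Big[G_{j+1}^*-G_{j+1}(n_j)-\rho\ve n_j\psi_j^2\,\frac{\Pi_j}{\pi_j}\Big].
\end{equation}

\noindent\textit{Step 4: the masses.} Take $\pi_1=\pi_3=\pi_4=(1-\pi_2)/3$. As $\pi_2\to0$, both $\gamma_1$ and $\gamma_2$ tend to $\rho(d_3-d_1)/2>0$. The bracket for $j=1$ is constant, and the bracket for $j=2$ tends to $-\infty$. Fix $\pi_2$ so that (\ref{eq:final}) is negative, and then take $n_4$ large. By continuity, $\partial_hE<0$ on an interval to the left of $h^*$. Since $s=1/(1+\delta h)$, equality is strictly increasing in $s$ on the corresponding interval. That interval approaches $s=1$ as $n_4\to\infty$. $\square$

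\begin{rem}\upshape
The reversal persists without atoms. Take $s_1<s_2$ in the interval just constructed, and spread each type over abilities within $\iota$ of $n_j$. We claim that, at each of the two salience levels, optimal welfare and the efficiency of any asymptotically optimal allocation converge to their four-type values as $\iota\to0$. The inequality $E(s_1)<E(s_2)$ then survives for small $\iota$.

For a lower bound on welfare, reduce each $T_{j+1}-T_j$ slightly and rebalance the budget. All incentive constraints become strict, so the same menu works for small $\iota$. For an upper bound, match agents into quadruples by their rank within each group. Each quadruple satisfies the adjacent downward constraints, so (\ref{eq:lagr}) holds on average over quadruples. The only change is in the coefficients on $z^{1+1/\ve}$ in $H_j$, and these converge uniformly to their original values. Optimal welfare therefore converges. Since $H_j$ is strictly concave and falls at the rate $z^{1+1/\ve}$, approaching that welfare level forces incomes in group $j$ to converge to $z_j$ in $L^{1+1/\ve}$. Hence $\mu$ converges as well.
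\end{rem}

\end{document}
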